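\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\X{\mathbb X}
\def\O{\mathcal O}
\def\Tr{\operatorname{Tr}}
\def\step#1{\medskip\noindent{\it Step #1.}\ }

\title{\textsc{Random affine maps over local fields\\ and the Rajchman property}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Erd\H{o}s and Salem determine when the Fourier transform of a Bernoulli convolution vanishes at infinity. We extend them to stationary measures of random affine maps $x\mapsto Ax+B$ over any local field, for any driving law with finite logarithmic moments. The moment assumption on $A$ cannot be weakened. We also construct a Furstenberg measure on the projective line that is not Rajchman.
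\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{AMS subject classifications: 11R06, 28A80, 42A38, 43A46, 60K05.}\\
\textit{Key words and phrases: Rajchman measure, perpetuity, local field, Pisot number, renewal theorem.}}}

\section{Introduction}

{\it Rajchman measures.} Throughout, $K$ is a local field: $\R$, $\C$, a finite extension of $\Q_p$, or a field of Laurent series $\F_q((t))$. We write $|\cdot|$ for its absolute value and fix a non-trivial character $\psi$ of $(K,+)$. The Fourier transform of a probability measure $\nu$ on $K$ is
$$\hat\nu(\xi)=\int_K\psi(\xi x)\,d\nu(x),\qquad \xi\in K,$$
and $\nu$ is called Rajchman if $\hat\nu(\xi)\to0$ as $|\xi|\to\infty$. A different choice of $\psi$ only rescales $\xi$, so it does not affect this property. Measures that are absolutely continuous with respect to Haar measure are Rajchman. The failure of the property is therefore a proof of singularity. Its validity shows that the support is a set of multiplicity.

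\medskip
{\it Stationary measures.} Let $\mu$ be a Borel probability measure on $K^*\times K$. Let $(A,B)$ have law $\mu$, and regard it as the random map $x\mapsto Ax+B$. Our standing assumption is contraction on average:
\begin{equation}\label{H}
\E\big|\log|A|\big|<\infty,\qquad \E\log|A|<0,\qquad \E\log^+|B|<\infty.
\end{equation}
Take independent copies $(A_l,B_l)_{l\ge0}$, and put $\Pi_0=1$ and $\Pi_l=A_0\cdots A_{l-1}$. The series
$$X=\sum_{l\ge0}\Pi_lB_l,$$
known as a perpetuity, converges almost surely. Its law $\nu$ is the only probability measure that is stationary for the random map. In terms of $\varphi=\hat\nu$, stationarity reads
\begin{equation}\label{stat}
\varphi(\xi)=\E\big[\psi(\xi B)\varphi(\xi A)\big].
\end{equation}
We record four observations.

\smallskip\noindent
$i)$ The absolutely continuous part of $\nu$ is again stationary. Hence $\nu$ is either absolutely continuous or singular.

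\smallskip\noindent
$ii)$ Conjugation by $x\mapsto\rho(x-x_0)$, with $\rho\ne0$, changes $(A,B)$ into $(A,\rho(B-(1-A)x_0))$. It preserves \eqref{H} and replaces $|\varphi(\xi)|$ by $|\varphi(\rho\xi)|$.

\smallskip\noindent
$iii)$ Let $G$ be the closed subgroup of $K^*$ generated by the support of the law of $A$. It is not compact. We call $\mu$ \emph{irreducible} if $G$ generates a dense subring of $K$ and no point of $K$ is fixed by almost every map. The first condition is automatic for $K=\R$ and $K=\Q_p$. In general one can reduce to it; see Section~\ref{red}. If the second condition fails, $\nu$ is a Dirac mass.

\smallskip\noindent
$iv)$ When $\mu$ has finite support and $|A|<1$, the measure $\nu$ is self-similar. Laws with infinite support arise from countable iterated function systems and from exponential functionals of L\'evy processes; see \cite{AIR,LS}.

\medskip
{\it Background and content of the article.} Take $K=\R$, $A=1/\theta$ with $\theta>1$, and a fair sign $B$. Erd\H{o}s \cite{E} and Salem \cite{S} proved that $\nu$ fails to be Rajchman exactly when $\theta$ is a Pisot number other than $2$. For self-similar measures on the line, Li and Sahlsten \cite{LiSa} proved the Rajchman property when two ratios have incommensurable logarithms. Br\'emont \cite{B} treated all finitely supported laws on $\R$ with $A>0$. He showed that the exceptions are in Pisot form, and that in Pisot form the Rajchman property is equivalent to absolute continuity. Varj\'u and Yu \cite{VY} obtained rates of decay and identified the self-similar sets of uniqueness. Rapaport \cite{R} characterized the finite systems of similarities of $\R^d$ that admit a non-Rajchman measure. For homogeneous self-affine measures, see Feng and Yi \cite{FY}.

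These results concern finitely many maps of a real vector space. Over non-archimedean fields, analogues of Pisot numbers were introduced by Chabauty \cite{C} and by Bateman and Duquette \cite{BD}, and Bertrandias \cite{Be} studied Cantor sets of constant ratio. General $p$-adic self-similar measures were considered by Hare and V\'avra \cite{HV}, from the point of view of dimension. One inhomogeneous example is well understood. The Syracuse random variable is a $3$-adic perpetuity, and the decay of its Fourier transform is a central estimate in Tao's work on the Collatz map \cite{T}. As far as we know, no classification was available over any non-archimedean field, nor for general laws on $\R$. Over a non-archimedean field, $\log|A|$ is always a lattice variable, so the usual distinction between lattice and non-lattice ratios is of no help.

We give the classification for every $K$ and every irreducible $\mu$ satisfying \eqref{H}, with one proof for all fields. We then show that the first moment of $\log|A|$ is the optimal hypothesis. The same construction applies to random walks on $SL_2(\R)$. There the Furstenberg measure is Rajchman under an exponential moment, by Li \cite{Li}, and under a second moment, by Dinh, Kaufmann and Wu \cite{DKW}. We show that the moment assumption cannot be removed. The last section contains $p$-adic examples and a Salem--Zygmund theorem over local fields.

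Several tools come from the works above. Renewal theory was applied to these questions in \cite{Li,LiSa}, and on groups of similarities in \cite{R}. From \cite{B} we use the subharmonicity of $|\varphi|$, the resulting square summability of phase errors, and the two-sided series of Section~\ref{s4}. The Hankel determinant argument in Lemma~\ref{pisot} is Pisot's; see \cite[Chapter I]{Sb}. Our arguments are qualitative and give no rate of decay.

\section{Statement of the results}

We first describe the exceptional multipliers. By a global field we mean a finite extension of $\Q$ or of $\F_p(t)$. The facts about them that we use can be found in Weil \cite{W}. At archimedean places we take the usual absolute value.

\begin{defi}\label{defP}
Let $G$ be an infinite discrete subgroup of $K^*$ that generates a dense subring of $K$. It is the product of a finite group of roots of unity with $\theta^{\Z}$, for some $\theta$ with $|\theta|>1$. Suppose that the subfield $F$ generated by $G$ is a global field. Then $K$ is the completion $F_v$ at a place $v$ of $F$. Let $S$ be the finite set made of the archimedean places of $F$ and the places $w$ with $|\theta|_w\neq1$. We say that $G$ is a \emph{Pisot group} if
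$$|\theta|_w<1\quad\text{for every }w\in S\setminus\{v\}.$$
\end{defi}

\begin{rem}
For $K=\R$, the condition says that $|\theta|$ is a Pisot number. For $K=\Q_p$ and $G=\theta^{\Z}$, it says that $\theta$ is a Pisot--Chabauty number. In characteristic $p$, the field $F$ is $\F_q(\theta)$ for some $q$, and $v$ is the only pole of $\theta$. So in that case every infinite discrete group generating a dense subring is a Pisot group.
\end{rem}

The following notation makes sense as soon as $F$ is global. Put
$$F_S=\prod_{w\in S}F_w=K\times K',\qquad \O=\{a\in F:\ |a|_w\le1\text{ for all }w\notin S\}.$$
The ring $\O$, embedded diagonally, is discrete and cocompact in $F_S$, and $G$ consists of units of $\O$. Fix a non-trivial character $\prod_w\psi_w$ of the adeles that is trivial on $F$, and let $\Psi=\prod_{w\in S}\psi_w$. The pairing $\Psi(ab)$ identifies $F_S$ with its dual. The annihilator $\O^\perp$ of $\O$ is a fractional ideal of $\O$, and in particular it is contained in $F$. Thus $F_S/\O^\perp$ is the dual of $\O$, and $\O^\perp$ is the dual of $F_S/\O$.

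\begin{defi}
The law $\mu$ is in \emph{Pisot form} if its group $G$ is a Pisot group and $B\in\O$ almost surely. In that case Fourier transforms are computed with $\psi=\psi_v$.
\end{defi}

For $K=\R$ and finitely many positive ratios, this agrees up to a dilation with the notion in \cite{B}. Our main result says that all exceptions are of this kind.

\begin{thm}\label{t1}
Let $K$ be a local field, and let $\mu$ be an irreducible law satisfying \eqref{H}. The stationary measure is not Rajchman if and only if $\mu$ is affinely conjugate to a law in Pisot form whose stationary measure $\nu'$ satisfies
$$\widehat{\nu'}(\alpha\theta^k)\not\longrightarrow0\quad(k\to+\infty)\qquad\text{for some }\alpha\in F^*.$$
\end{thm}

In particular, $\nu$ is Rajchman whenever $A$ takes two multiplicatively independent values with positive probability, and whenever the law of $A$ is not purely atomic. In Pisot form the question becomes one of absolute continuity.

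\begin{thm}\label{t2}
Let $\mu$ be in Pisot form and satisfy \eqref{H}. Assume that $\E\log^+|B|_w<\infty$ for every $w\in S$. Then $\nu$ is Rajchman if and only if it is absolutely continuous.
\end{thm}

\begin{rem}
The additional hypothesis holds when $\mu$ has finite support. So an irreducible self-similar measure on any local field fails to be Rajchman exactly when it is singular and its system is conjugate to one in Pisot form.
\end{rem}

Finally we turn to the role of the moments. We identify the real projective line with $\R/\Z$ by the angle divided by $\pi$. A law on $SL_2(\R)$ is non-elementary if its support generates an unbounded group with no finite orbit on this line. Such a law has a unique stationary measure, its Furstenberg measure \cite{BL}.

\begin{thm}\label{t3}
Let $\omega:[0,\infty)\to[0,\infty)$ be measurable, with $\omega(x)=o(x)$ at infinity.

\smallskip\noindent
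i) On $\R$ there is an irreducible law with $0<A\le1/2$, $B\in\{0,1\}$, $G=\R_{>0}$ and $\E\,\omega(\log(1/A))<\infty$, whose stationary measure satisfies $\limsup_{\xi\to\infty}|\hat\nu(\xi)|=1$.

\smallskip\noindent
ii) On $SL_2(\Z)$ there is a non-elementary law with $\E\,\omega(\log^+\log\|g\|)<\infty$, whose Furstenberg measure satisfies $\limsup_{m\to\infty}|\hat\nu(m)|=1$.
\end{thm}

\begin{rem}
By $i)$, no moment of $\log|A|$ below the first suffices in Theorem~\ref{t1}. We do not determine the optimal moment condition for Furstenberg measures.
\end{rem}

\section{Proof of Theorem \ref{t1}}

The condition is clearly sufficient. For the converse, assume that
$$c=\limsup_{|\xi|\to\infty}|\varphi(\xi)|^2>0.$$
We find a coset of $G$ along which $|\varphi|^2$ tends to $c$. We then compare the two ways of composing a pair of maps. This forces $G$ to be discrete and leads to a square summability condition, from which the arithmetic follows.

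Let $U$ be the sum of the laws of the $\Pi_l$, $l\ge0$. It is a measure on $G$. The group $G$ is the product of a compact group with $\Z$ or $\R$, and the walk $(\Pi_l)$ has a finite, non-zero drift. The renewal theorem on abelian groups (\cite{PS}; see also \cite[Chapter 5]{Re}) therefore gives the following. For each compact $C\subset G$ we have $\sup_{g\in G}U(gC)<\infty$, and there is a Haar measure $dg$ on $G$ such that
\begin{equation}\label{ren}
\int_Gf(\gamma h)\,U(dh)\longrightarrow\int_Gf(g)\,dg\qquad(\gamma\in G,\ |\gamma|\to\infty)
\end{equation}
for every continuous $f$ with compact support in $G$.

\step1 For $(a,b)\in K^*\times K$ put
$$\Delta(\xi;a,b)=\psi(\xi b)\varphi(\xi a)-\varphi(\xi),\qquad V(\xi)=\E|\Delta(\xi;A,B)|^2.$$
By \eqref{stat}, $V(\xi)=\E|\varphi(\xi A)|^2-|\varphi(\xi)|^2$, so $V$ is continuous. We sum this identity along the walk. Since $\Pi_l\to0$ almost surely and $\varphi(0)=1$, we get
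\begin{equation}\label{pot}
1-|\varphi(\xi)|^2=\int_GV(\xi h)\,U(dh).
\end{equation}
Fix any $\theta\in G$ with $|\theta|>1$. The next lemma does not use irreducibility.

\begin{lem}\label{coset}
There is $\eta\in K^*$ such that $I=\int_GV(\eta g)\,dg$ is finite and the function $\Phi(g)=|\varphi(\eta g)|^2$ satisfies
$$\int_C|\Phi(\theta^kg)-c|\,dg\longrightarrow0\qquad(k\to+\infty)$$
for every compact $C\subset G$.
\end{lem}

\begin{proof}
Take $\xi_n$ with $|\xi_n|\to\infty$ and $|\varphi(\xi_n)|^2\to c$. Write $\xi_n=\eta_n\theta^{k_n}$ with $1\le|\eta_n|<|\theta|$. After passing to a subsequence, $\eta_n\to\eta\neq0$. Let $f:G\to[0,1]$ be continuous with compact support. By \eqref{pot},
$$1-|\varphi(\xi_n)|^2\ge\int_Gf(\theta^{k_n}h)\,V(\eta_n\theta^{k_n}h)\,U(dh).$$
The functions $f(g)V(\eta_ng)$ converge uniformly to $f(g)V(\eta g)$ and are supported in a fixed compact set. So \eqref{ren} gives $\int f(g)V(\eta g)\,dg\le1-c$. As $f$ is arbitrary, $I\le1-c$.

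For the same $f$, identity \eqref{pot} and the change of variable $y=\theta^kgh$ give
$$\int_Gf(g)\big(1-\Phi(\theta^kg)\big)\,dg=\int_GV(\eta y)\Big(\int_Gf(y\theta^{-k}h^{-1})\,U(dh)\Big)dy.$$
The inner integral is bounded uniformly in $y$ and $k$. By \eqref{ren}, applied to $g\mapsto f(g^{-1})$, it tends to $\int f$ for each $y$. Dominated convergence yields
$$\int_Gf(g)\Phi(\theta^kg)\,dg\longrightarrow(1-I)\int f\ \ge\ c\int f.$$
On the other hand, $\Phi(\theta^kg)\le c+o(1)$ uniformly on the support of $f$, by the definition of $c$. The two estimates together show that $\int f(g)|\Phi(\theta^kg)-c|\,dg\to0$.
\end{proof}

\step2 Let $(A',B')$ be an independent copy of $(A,B)$. The two compositions of these maps have the same multiplier $AA'$. Their translation parts differ by
$$D=(B+AB')-(B'+A'B)=(1-A')B-(1-A)B'.$$
We have $\P(D\ne0)>0$. Otherwise, by Fubini's theorem, we could fix a value $(a',b')$ with $a'\ne1$ for which $D=0$ almost surely. Then almost every map would fix $b'/(1-a')$.

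From the definition of $\Delta$,
$$\psi\big(\xi(B+AB')\big)\varphi(\xi AA')-\varphi(\xi)=\psi(\xi B)\Delta(\xi A;A',B')+\Delta(\xi;A,B).$$
Subtracting the same identity with the two maps exchanged, we obtain
$$|1-\psi(\xi D)|\,|\varphi(\xi AA')|\le|\Delta(\xi A;A',B')|+|\Delta(\xi;A,B)|+|\Delta(\xi A';A,B)|+|\Delta(\xi;A',B')|.$$
Put $\xi=\eta g$. By independence and the invariance of $dg$, the square of each term on the right has integral $I$ with respect to $\P\otimes dg$. Hence
\begin{equation}\label{comm}
\E\int_G|1-\psi(\eta Dg)|^2\,\Phi(gAA')\,dg\le16I<\infty.
\end{equation}

\step3 We show that $G$ is discrete. Fix values of the two maps for which $D\ne0$, $A,A'\in G$ and the integral in \eqref{comm} is finite. Put $x=\eta D$. Let $C\subset G$ be compact. The part of that integral over $\theta^kC$ tends to $0$ as $k\to+\infty$. Since $c>0$, Lemma~\ref{coset} gives
\begin{equation}\label{meas}
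\int_C|1-\psi(x\theta^kg)|^2\,dg\longrightarrow0.
\end{equation}

Suppose that there are $h_n\in G\setminus\{1\}$ with $h_n\to1$. Choose $k_n$ with $1\le|\theta^{k_n}(h_n-1)|<|\theta|$. Then $k_n\to+\infty$, and along a subsequence $\theta^{k_n}(h_n-1)\to z\ne0$. The sets $h_nC$ lie in a fixed compact set. So by \eqref{meas} both functions
$$g\mapsto\psi(x\theta^{k_n}h_ng),\qquad g\mapsto\psi(x\theta^{k_n}g)$$
tend to $1$ in $L^2(C)$. They have modulus one, so their quotient also tends to $1$ in $L^2(C)$. But this quotient converges pointwise to $\psi(xzg)$. It follows that $\psi(xzg)=1$ for almost every $g\in G$, and then for every $g\in G$ by continuity. The character $\psi(xz\,\cdot)$ is thus trivial on the additive group generated by $G$. That group is the subring generated by $G$, which is dense. Hence $xz=0$, a contradiction.

So $G$ is discrete, and $\theta^{\Z}$ has finite index in it. Lemma~\ref{coset} now says that $\Phi(g)\to c$ as $|g|\to\infty$ in $G$. Define
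$$W=\Big\{x\in K:\ \sum_{g\in G,\ |g|\ge1}|1-\psi(xg)|^2<\infty\Big\}.$$
By \eqref{comm},
\begin{equation}\label{inW}
\eta D\in W\quad\text{almost surely.}
\end{equation}
In particular $W\ne\{0\}$. From now on $\theta$ is chosen as in Definition~\ref{defP}.

\step4 We need the following form of Pisot's theorem.

\begin{lem}\label{pisot}
Let $G\subset K^*$ be an infinite discrete subgroup that generates a dense subring, and suppose that $W\ne\{0\}$. Then $G$ is a Pisot group. Moreover, when $\psi=\psi_v$, there is $\delta\in F^*$ with $\delta W\subset\O^\perp$.
\end{lem}

\begin{proof}
We first show that $F$ is a global field. In characteristic $p$ this is clear, since $F=\F_q(\theta)$. In characteristic $0$ we must show that $\theta$ is algebraic.

Let $k\subset K$ be $\R$ or $\Q_p$. Changing $\psi$ only dilates $W$, so we may take $\psi=\psi_k\circ\Tr_{K/k}$, with $\psi_k$ the standard character of $k$. Let $x\in W\setminus\{0\}$. As $G$ spans $K$ over $k$, there is $g\in G$ such that $y=\Tr_{K/k(\theta)}(xg)$ is not zero. Put
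$$u_j=\Tr_{K/k}(xg\theta^j)=\Tr_{k(\theta)/k}(y\theta^j),\qquad j\ge0.$$
This sequence is $O(|\theta|^j)$ and satisfies a linear recurrence over $k$ of order $r=[k(\theta):k]$. Also $\sum_j|1-\psi_k(u_j)|^2<\infty$. We approximate it by rational numbers $a_j$.
\begin{itemize}
\item If $k=\R$, write $u_j=a_j+e_j$ with $a_j\in\Z$ and $\sum e_j^2<\infty$. Put $\delta_j=(\sum_{i\ge j}e_i^2)^{1/2}$.
\item If $k=\Q_p$, write $u_j=a_j+e_j$ with $e_j\in\Z_p$, $a_j\in\Z[1/p]$ and $\sum|a_j|_\infty^2<\infty$. Put $\delta_j=(\sum_{i\ge j}|a_i|_\infty^2)^{1/2}$.
\end{itemize}
In both cases $\delta_j$ is non-increasing and tends to $0$.

Let $d_n=\det(a_{i+j})_{0\le i,j\le n}$. Write each column as a column of $u$'s minus a column of $e$'s, and expand by multilinearity. The terms with more than $r$ columns of $u$'s vanish. There remain $O(n^r)$ terms, and their columns of $u$'s have norm $O(|\theta|^{2n})$.

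If $k=\R$, Hadamard's inequality gives $|d_n|\le M^n\delta_0\cdots\delta_{n-r}$ for some constant $M$ and all large $n$. This tends to $0$, and $d_n$ is an integer. If $k=\Q_p$, the expansion gives $|d_n|_p\le M^n$, while Hadamard's inequality gives $|d_n|_\infty\le\delta_0\cdots\delta_n$. So $|d_n|_p|d_n|_\infty\to0$, whereas this product is at least $1$ for non-zero elements of $\Z[1/p]$. In both cases $d_n=0$ for large $n$.

By Kronecker's criterion \cite[Chapter I]{Sb}, there is a non-zero polynomial $P=\sum p_iT^i\in\Z[T]$ with $\sum_ip_ia_{j+i}=0$ for large $j$. Then
$$\Tr_{k(\theta)/k}\big(yP(\theta)\theta^j\big)=\sum_ip_ie_{j+i}$$
is bounded in $k$. The trace form is non-degenerate and $1,\theta,\dots,\theta^{r-1}$ is a basis of $k(\theta)$. Hence $yP(\theta)\theta^j$ is bounded too. Since $|\theta|>1$ and $y\neq0$, we get $P(\theta)=0$.

\smallskip
So $F$ is global in all cases. We use the notation of Section 2 and take $\psi=\psi_v$. Let $R$ be the subring generated by $G$. The non-archimedean places whose valuation rings contain $R$ are exactly those outside $S$. Thus $\O$ is the integral closure of $R$ in $F$. As $R$ is a finitely generated ring, $\O$ is a finite $R$-module, and there is $\delta\in F^*$ with $\delta\O\subset R$.

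Let $x\in W\setminus\{0\}$ and put $\mathbf x=(\delta x,0)\in K\times K'$. For $a\in\O$, the element $\delta a$ is an integer combination of elements of $G$. Therefore
$$\Psi(\theta^j\mathbf x\,a)=\psi(x\theta^j\delta a)\longrightarrow1\qquad(j\to+\infty).$$
This says that $\theta^j\mathbf x\to0$ in $F_S/\O^\perp$. Write $\theta^j\mathbf x=\lambda_j+\mathbf e_j$, with $\lambda_j\in\O^\perp$ and $\mathbf e_j\to0$ in $F_S$. The element $\theta\mathbf e_j-\mathbf e_{j+1}=\lambda_{j+1}-\theta\lambda_j$ belongs to the discrete group $\O^\perp$ and tends to $0$. It therefore vanishes for all $j\ge j_0$, for some $j_0$. Thus $\theta^j\mathbf e_{j_0}\to0$, and the component of $\mathbf e_{j_0}$ at $w$ is zero whenever $|\theta|_w\ge1$.

Consider $\beta=\theta^{-j_0}\lambda_{j_0}=\mathbf x-\theta^{-j_0}\mathbf e_{j_0}\in\O^\perp$. Its component at $v$ is $\delta x\ne0$. Its component at any $w\in S\setminus\{v\}$ with $|\theta|_w\ge1$ is zero. A non-zero element of $F$ has no zero component, so there is no such $w$. Hence $G$ is a Pisot group, and $\delta x=\beta\in\O^\perp$.
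\end{proof}

\step5 We conclude. By Lemma~\ref{pisot}, $G$ is a Pisot group. Replace $\psi$ by $\psi_v$, which only rescales $\eta$. Choose $\delta'\in F^*$ with $\delta'\O^\perp\subset\O$. By \eqref{inW}, $\delta\delta'\eta D\in\O$ almost surely. By Fubini's theorem, we can fix a value $(a',b')$ of $(A',B')$, with $a'\in G\setminus\{1\}$, for which this holds for almost every $(A,B)$. Put
$$x_0=\frac{b'}{1-a'},\qquad \rho=\delta\delta'(1-a')\eta.$$
Then $\rho(B-(1-A)x_0)=\delta\delta'\eta D\in\O$ almost surely. So conjugation by $x\mapsto\rho(x-x_0)$ puts $\mu$ in Pisot form. The number $\alpha=\eta/\rho$ belongs to $F^*$, and the new stationary measure satisfies
$$|\widehat{\nu'}(\alpha\theta^k)|^2=\Phi(\theta^k)\longrightarrow c>0.$$
Theorem~\ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}\label{s4}

Assume that $\nu$ is Rajchman. We show that it is absolutely continuous; the converse is the Riemann--Lebesgue lemma.

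\step1 Extend the sequence $(A_l,B_l)$ to an i.i.d.\ sequence indexed by $\Z$, and let $\sigma$ be the shift. Define $\Pi_l\in G$ for all $l\in\Z$ by $\Pi_0=1$ and $\Pi_{l+1}=\Pi_lA_l$. For $w\in S\setminus\{v\}$, the variable $\log|A|_w$ is a negative constant times $\log|A|$. So $|\Pi_l|_w$ decreases exponentially as $l\to-\infty$. By the moment assumption, $\log^+|B_l|_w=o(|l|)$ almost surely. Hence both series
$$X=\sum_{l\ge0}\Pi_lB_l\in K,\qquad Y=\sum_{l<0}\Pi_lB_l\in K'$$
converge almost surely, and they are independent. Let $Z$ be the image of $(X,-Y)$ in the compact group $\X=F_S/\O$, on which $G$ acts. We have $A_0(X\circ\sigma)=X-B_0$ and $A_0(Y\circ\sigma)=Y+B_0$. Since $B_0\in\O$, this gives $A_0(Z\circ\sigma)=Z$. By iteration,
\begin{equation}\label{shift}
Z\circ\sigma^l=\Pi_l^{-1}Z,\qquad l\ge0.
\end{equation}
For $\alpha\in\O^\perp\setminus\{0\}$ and $g\in G$, independence gives $|\E\,\Psi(\alpha gZ)|\le|\varphi(\alpha g)|$. As $\nu$ is Rajchman, the law of $gZ$ converges to the Haar probability $m$ of $\X$ when $|g|\to\infty$.

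\step2 We deduce that the law of $Z$ itself is absolutely continuous. Put $\chi=-\E\log|A|$ and
$$G_n=\{g\in G:\ 1\le|g|\le e^{2\chi n}\},\qquad N(g)=\#\{l\ge0:\ \Pi_l^{-1}=g\}.$$
There is a constant $M$ with $\#G_n\le Mn$ for $n\ge1$. The walk is transient, so $N(1)$ has a geometric law. By the strong Markov property, $\E N(g)^2\le\E N(1)^2<\infty$ for every $g$. By the law of large numbers, $\P(\Pi_l^{-1}\notin G_n)\to0$ as $n\to\infty$, uniformly for $\sqrt n\le l<n$.

Let $f\ge0$ be continuous on $\X$. Using \eqref{shift} and then the Cauchy--Schwarz inequality,
\begin{align*}
\E f(Z)=\frac1n\sum_{0\le l<n}\E f(\Pi_l^{-1}Z)&\le\frac1n\sum_{g\in G_n}\E\big[N(g)f(gZ)\big]+o(1)\\
&\le\big(\E N(1)^2\big)^{1/2}\,\frac1n\sum_{g\in G_n}\big(\E f(gZ)^2\big)^{1/2}+o(1).
\end{align*}
By Step 1, $\E f(gZ)^2\to\int f^2\,dm$ as $|g|\to\infty$. Letting $n\to\infty$, we find
$$\E f(Z)\le M\big(\E N(1)^2\big)^{1/2}\,\|f\|_{L^2(m)}.$$
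So the law of $Z$ has a density in $L^2(m)$.

Finally, let $E\subset K$ be a Haar null Borel set. Then $E\times K'$ is null in $F_S$. Its image in $\X$ is null as well, because $\O$ is discrete and countable. The event $X\in E$ forces $Z$ to lie in this image, so $\nu(E)=0$. \qed

\section{Proof of Theorem \ref{t3}}

Both examples have the same design. We choose an increasing sequence of integers $n_k$, $k\ge1$, with $\varepsilon_k=k/n_k\le2^{-k-1}$. A very strong contraction, said to be of rank $k$, receives probability $\varepsilon_k$. Two fixed maps share the remaining mass equally. In the i.i.d.\ sequence of maps, let $\tau_k\ge0$ be the first index carrying a map of rank at least $k$. Then
\begin{equation}\label{tau}
\P(\tau_k\ge n_k)\le(1-\varepsilon_k)^{n_k}\le e^{-k}.
\end{equation}

\step1 We prove $i)$. The fixed maps are $x/2$ and $x/3+1$. They have no common fixed point, and their ratios generate a dense subgroup of $\R_{>0}$. The map of rank $k$ is $2^{-\ell_k}x$, where $\ell_0=1$ and $\ell_k=4n_k\ell_{k-1}$. We have
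$$\varepsilon_k\,\omega(\ell_k\log2)=4k\ell_{k-1}\,\frac{\omega(\ell_k\log2)}{\ell_k}.$$
Once $\ell_{k-1}$ is fixed, this is at most $2^{-k}$ for $n_k$ large. Choosing the $n_k$ successively, we obtain $\E\,\omega(\log(1/A))<\infty$.

All the maps send $[0,2]$ into itself, and $X\in[0,2]$. Put $\xi_k=6^{n_k\ell_{k-1}}$. Before time $\tau_k$, each $1/A_l$ is an integer dividing $6^{\ell_{k-1}}$. So on the event $\tau_k<n_k$, the number $\xi_k\sum_{l<\tau_k}\Pi_lB_l$ is an integer. The rest of the series for $X$ is at most $2\cdot2^{-\ell_k}$. On this event, the distance from $\xi_kX$ to $\Z$ is therefore at most $2(6/16)^{n_k\ell_{k-1}}$. With \eqref{tau}, this gives $\E\,e^{2\pi i\xi_kX}\to1$.

\step2 We prove $ii)$. The fixed matrices are
$$u=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad u'=\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$
They are hyperbolic with four distinct eigenlines, so the law is non-elementary. The matrix of rank $k$ is $u^{N_k}$, where
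$$M_k=(k+1)^{n_k},\qquad N_k=k(M_k+1).$$
For fixed $k$, the number $\log\log\|u^{N_k}\|$ tends to infinity with $n_k$ and is $O(n_k)$. So for $n_k$ large, $\varepsilon_k\,\omega(\log\log\|u^{N_k}\|)\le2^{-k}$. This gives the required moment.

Let $J=[0,1/2]\subset\R/\Z$ be the set of directions in the positive quadrant. In the angle coordinate, the derivative of $g\in SL_2(\R)$ at a unit vector $x$ is $\|gx\|^{-2}$. Hence $u$ and $u'$ map $J$ into itself with Lipschitz constant at most $1/2$. The Furstenberg measure is the law of the point $x_\infty=\lim g_0\cdots g_n\,x_+$, where $x_+\in J$ is the fixed point of $u$.

Let $\mathcal W_k$ be the set of products of fewer than $n_k$ factors taken among $u,u',u^{N_1},\dots,u^{N_{k-1}}$. It has at most $M_k$ elements. Apply Dirichlet's theorem to the numbers $k\cdot(hx_+)$, $h\in\mathcal W_k$. It provides an integer $m_k$, with $k\le m_k\le k^{M_k+1}$, such that $m_k\cdot(hx_+)$ is within $1/k$ of $\Z$ for every $h\in\mathcal W_k$.

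On the event $\tau_k<n_k$, the point $x_\infty$ is within $2^{-N_k}$ of $hx_+$, where $h=g_0\cdots g_{\tau_k-1}\in\mathcal W_k$. Since $k\le2^{k-1}$, we have $m_k2^{-N_k}\le2^{-M_k-1}$. By \eqref{tau}, $m_kx_\infty$ tends to $0$ in probability in $\R/\Z$. Thus $\hat\nu(m_k)\to1$, and Theorem~\ref{t3} follows. \qed

\section{Complements}

\subsection{Multipliers in a subfield}\label{red}

Let $\mu$ satisfy \eqref{H}, with no irreducibility assumption. Let $L$ be the closure of the subring generated by $G$.

\begin{prop}
The ring $L$ is a local field, and $K$ is a finite extension of it. The measure $\nu$ is Rajchman if and only if its image under every non-zero $L$-linear form $\ell:K\to L$ is Rajchman on $L$.
\end{prop}

The image of $\nu$ under $\ell$ is the stationary measure of $(A,\ell(B))$ on $L$. So it is either a Dirac mass or covered by Theorem~\ref{t1}.

\begin{proof}
Take $\theta\in G$ with $|\theta|>1$. We check that $L$ contains a local field.
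\begin{itemize}
\item In characteristic $p$, it contains $\F_p((\theta^{-1}))$.
\item If $K\supset\Q_p$, it contains $\Z_p[\theta^{-1}]$, which is open in $\Q_p(\theta)$. So it contains $\bigcup_n\theta^n\Z_p[\theta^{-1}]=\Q_p(\theta)$.
\item If $K$ is archimedean, the identity component of the closed additive group $L$ is a real vector space, stable under $\theta^{\pm1}$. It contains $\theta^{-n}$ for large $n$. Hence it contains $1$, and $L\supset\R$.
\end{itemize}
In each case $K$ has finite dimension over this field. The intermediate ring $L$ is therefore a field, and it is closed.

Fix a non-trivial character $\psi_L$ of $L$. The characters of $K$ are the maps $\psi_L\circ\ell$, with $\ell$ an $L$-linear form. So each $\eta\in K^*$ corresponds to a non-zero form $\ell$ with $\psi(\eta x)=\psi_L(\ell(x))$, and conversely. The Fourier transform of $\ell_*\nu$ is then $s\mapsto\varphi(\eta s)$, $s\in L$. If $\nu$ is Rajchman, so are all these images. If it is not, Lemma~\ref{coset} gives an $\eta$ for which $\varphi(\eta g)$ does not tend to $0$ at infinity in $G\subset L$.
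\end{proof}

\subsection{Rational multipliers in $\Q_p$}

Let $K=\Q_p$, and suppose that $A$ is rational and that the maps have no common fixed point. By Theorem~\ref{t1}, $\nu$ is Rajchman unless $A\in\pm\theta^{\Z}$ almost surely, for a single number
$$\theta=a/p^j,\qquad a\in\Z,\quad p\nmid a,\quad |a|_\infty<p^j.$$

For example, let $p$ be odd and let $n$ be any non-constant random integer. The maps $x\mapsto(px+1)/2^n$ satisfy \eqref{H} and have no common fixed point. Their multipliers include two multiplicatively independent numbers, so the stationary measure is Rajchman. For $p=3$ and $\P(n=j)=2^{-j}$, $j\ge1$, this is the Syracuse random variable. In that case Tao \cite{T} proved a quantitative estimate, which our method does not recover.

The exceptions do occur, even with heavy overlaps. On $\Q_3$, choose uniformly among the four maps $x\mapsto\frac32x+b$, $b\in\{0,1,2,3\}$, and let $\psi$ be the standard character. Here $\theta=2/3$. The $3$-adic fractional part of $\theta^j$ is the real number $(2/3)^j$ for $j\ge1$, and is $0$ for $j\le0$. Hence
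$$|\varphi(\theta^k)|=\prod_{j=1}^k\Big|\frac14\sum_{b=0}^3e^{2\pi ib(2/3)^j}\Big|.$$
No factor vanishes, and the $j$-th factor is $1-O((2/3)^{2j})$. So $\nu$ is not Rajchman, and it is singular, although the entropy $\log4$ of the choice of map exceeds the contraction rate $\log3$. If the multiplier $3/2$ is replaced by $3/4$, the measure becomes Rajchman.

\subsection{Sets of uniqueness}

A pseudomeasure on $K$ is a continuous linear form on the Fourier algebra of $K$. A compact set is a \emph{set of uniqueness} if it supports no non-zero pseudomeasure whose Fourier transform tends to $0$ at infinity. Consider finitely many maps $x\mapsto a_ix+b_i$ with $0<|a_i|<1$, and let $E$ be their attractor. We apply the terms ``irreducible'' and ``Pisot form'' to the system through the uniform law on its maps. For $K=\R$ and positive ratios, the next statement is due to Varj\'u and Yu \cite{VY}. The proof of uniqueness follows the classical method of Piatetski-Shapiro, Salem and Zygmund; see \cite{Sb}.

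\begin{thm}
Let $K$ be a local field, and suppose that the system is irreducible. Then $E$ is a set of uniqueness if and only if it has Haar measure zero and the system is affinely conjugate to one in Pisot form.
\end{thm}

\begin{proof}
If $E$ has positive measure, its indicator function shows that it is not a set of uniqueness. If the system is not conjugate to one in Pisot form, Theorem~\ref{t1} provides a Rajchman probability measure on $E$.

Conversely, suppose that $E$ is null and the system is in Pisot form. Let $g\in G$ with $|g|>1$, and let $x\in E$. Choose a coding $(i_l)_{l\ge0}$ of $x$, and put $\pi_l=a_{i_0}\cdots a_{i_{l-1}}$. Let $n$ be the first index with $|g\pi_n|\le1$. Then
$$gx=y+g\pi_nx',\qquad y=\sum_{l<n}g\pi_lb_{i_l}\in\O,\qquad x'\in E.$$
The element $g\pi_n$ lies in the finite set $\Gamma=\{\gamma\in G:\min_i|a_i|<|\gamma|\le1\}$. The $g\pi_l$ with $l<n$ are distinct elements of $G$ of modulus greater than $1$. For $w\in S\setminus\{v\}$, the sum of $|\gamma|_w$ over all such elements $\gamma$ is finite. So the image of $-y$ in $K'$ lies in a compact set $C$ that does not depend on $g$ or $x$.

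It follows that the class of $(gx,0)$ in $\X=F_S/\O$ lies in the image of $(\Gamma E)\times C$. This image is compact and null, so it is a proper closed subset of $\X$. Choose a function $f$ on $\X$, with an absolutely convergent Fourier series and integral $1$, that vanishes near this subset. For each $g$ as above, the function
$$x\longmapsto f(gx,0)=\sum_{\alpha\in\O^\perp}\hat f(\alpha)\,\psi(\alpha gx)$$
vanishes on a neighbourhood of $E$.

Let $T$ be a pseudomeasure supported on $E$, with $\hat T$ tending to $0$ at infinity. The product of $T$ with this function is zero. Taking Fourier transforms,
$$\hat T(\xi)=-\sum_{\alpha\in\O^\perp\setminus\{0\}}\hat f(\alpha)\,\hat T(\xi+\alpha g),\qquad\xi\in K.$$
When $|g|\to\infty$, the right side tends to $0$ by dominated convergence. Hence $T=0$.
\end{proof}

\end{document}
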